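# Lattices of Non-Gaussian Matrices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Brézin and Zee computed the smoothed eigenvalue correlation of a lattice of Gaussian matrices. They asked whether it remains universal when each block has its own non-Gaussian "trace class" weight. We compute the correlation for arbitrary potentials on any lattice of bounded degree. It is given by a non-backtracking determinant and a sum of one-block terms. Universality fails on the scale of the band width, and no change of variables restores it. It holds at small energy differences, where the potentials enter only through an explicit diffusion constant. On hypercubic lattices of any size in $d\le3$, this proves the Altshuler–Shklovskii law for such models. For uniformly convex potentials the proof reaches energy scales $\eta\gg N^{-4/(8+d)}$.

&nbsp;

The smallest Hamiltonian treated in this paper is
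$$H=\begin{pmatrix}A_1&X\\X^\dagger&A_2\end{pmatrix},\qquad P(H)\propto e^{-N\,{\rm tr}\,[V_1(A_1)+V_2(A_2)+U(XX^\dagger)]},\tag1$$
with $N\times N$ blocks and potentials that need not be Gaussian.

More generally, take a simple graph with $C$ sites, each with at most $K$ neighbours, and put $N$ states on each site. Call every site and every link a *block*. A site carries a Hermitian matrix $H_a$, and a link carries $H_a=\begin{pmatrix}0&X_a\\X_a^\dagger&0\end{pmatrix}$. The $H_a$ are independent, with
$$P(H_a)\propto e^{-N\,{\rm tr}V_a(H_a)},\qquad\|H_a\|\le K,\tag2$$
where $V_a$ is even for a link. The Hamiltonian is $H=\sum_aH_a$. We work under either of two hypotheses.

**(A)** The $V_a$ are arbitrary continuous functions. Multi-cut and critical potentials are allowed.

**(B)** Each block either has $V_a''\ge1/K$, or has a prescribed spectrum in $[-K,K]$ and is rotated by independent Haar unitaries at its sites.

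The cutoff in (2) is only a convenience. For fixed confining polynomials and large $K$, a block violates it with probability at most $e^{-cN}$ [2]. Removing it is therefore harmless for $C\le e^{\sqrt N}$.

With $G(z)=(z-H)^{-1}$, our object is the bilinear covariance
$$\mathcal C(z,w)={\rm Cov}\big({\rm tr}\,G(z),{\rm tr}\,G(w)\big).$$
The connected correlation of the smoothed densities $-\pi^{-1}{\rm Im\,tr}\,G$ is ${\rm Re}[\mathcal C(z,\bar w)-\mathcal C(z,w)]/2\pi^2$.

Gaussian blocks with entry variances $\sigma_{\alpha\beta}/N$ give Wegner's model [3]. When the row sums of $\sigma$ are constant, Brézin and Zee [1] found
$$\mathcal C(z,w)\to-\partial_z\partial_w\log\det\big(1-\sigma g(z)g(w)\big),\tag3$$
where $g$ is the semicircle Green function. They left the trace class (2) open, and suggested a numerical test of its universality.

The Gaussian theory has since been made rigorous without homogeneity [4]. For band matrices with independent entries, Erdős and Knowles [5] proved the Altshuler–Shklovskii law [6] on scales which in our notation are $\eta=N^{-\rho}$, $\rho<1/3$.

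Less is known for invariant non-Gaussian blocks. On a fixed lattice, second-order freeness [7] yields the covariances moment by moment. For a sum of two rotated matrices, which has no spatial structure, there is a closed formula [2, Theorem 10.2.6; 8], valid on all mesoscopic scales [9]. Neu and Speicher [10] treated non-Gaussian sites with deterministic hopping, and found the one- and two-particle Green functions at $N=\infty$. We know of no earlier formula for $\mathcal C$ in the model (2). We shall derive one, with an error bound, and then use it to settle the question of universality.

We start with the one-point function. A *port* is a pair $f=(a,\alpha)$, where $\alpha$ is a site of the block $a$. Write $e\sim f$ when two ports are at the same site. Let $J_{fe}=1$ if $e\sim f$ and $e\ne f$, and $J_{fe}=0$ otherwise.

Give each port a copy of $\mathbb C^N$, with projection $P_f$. On this enlarged space let $h=\bigoplus_aH_a$. Let $\iota$ copy the vector at a site to all of its ports, so that
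$$H=\iota^Th\,\iota,\qquad J=\iota\iota^T-1.$$
We write $\langle M\rangle_{fe}=N^{-1}{\rm tr}\,M_{fe}$, and $\mathbb E$ for the ensemble average.

For a diagonal matrix $\omega=(\omega_f)$ with ${\rm Im}\,\omega>0$, put
$$R=(\omega-h)^{-1},\qquad g_f=\mathbb E\langle R\rangle_{ff},\qquad\Sigma_f=\omega_f-1/g_f.$$
These depend only on the mean spectral measures $\mu_a$ of the blocks. For a site, $g_f=\int d\mu_a(x)/(\omega_f-x)$. For a link with ports $f,e$, $g_f=\int\omega_e\,d\mu_a(s)/(\omega_f\omega_e-s^2)$.

The Schur complement formula gives ${\rm Im}\,\Sigma_f\le0$ and $|\Sigma_f|\le K+K^2/\min{\rm Im}\,\omega$. For ${\rm Im}\,z>0$, the right side of
$$\omega=z-J\,\Sigma(\omega)\tag4$$
therefore maps a large bounded part of $\{{\rm Im}\,\omega>\frac12{\rm Im}\,z\}$ strictly into itself. By the Earle–Hamilton theorem, used as in [11], (4) has a unique solution, which is analytic in $z$. We set $\omega(\bar z)=\overline{\omega(z)}$. By (4),
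$$1/g_f=z-\sum_{e\sim f}\Sigma_e,$$
so $g_f$ depends only on the site of $f$.

The correlation will be built from the matrix
$$k(z,w)_{fe}=\frac{\mathbb E\,N^{-1}{\rm tr}\big[(R(z)-g(z))_{fe}\,(R(w)-g(w))_{ef}\big]}{g_f(z)\,g_f(w)},\tag5$$
which vanishes unless $e$ and $f$ belong to the same block. The resolvent identity gives $\partial\Sigma/\partial\omega=-k(z,z)$. With $y={\rm Im}\,\omega$, it also gives $-{\rm Im}\,\Sigma=k(z,\bar z)y$. Hence
$$\partial_z\omega=(1-Jk(z,z))^{-1}\mathbf 1,\qquad y={\rm Im}\,z\;\mathbf 1+Jk(z,\bar z)\,y.\tag6$$

The inverse in (6) exists, and we can bound it. Since $R_{fe}$ and $R_{ef}$ have the same singular values,
$$|k(z,w)_{fe}|^2\le k(z,\bar z)_{fe}\,k(w,\bar w)_{fe}.$$
Let $b_f=|y_f(z)y_f(w)|^{1/2}$. By (6) and Cauchy–Schwarz, $J|k(z,w)|\,b\le b-|{\rm Im}\,z\,{\rm Im}\,w|^{1/2}\mathbf 1$. The Neumann series thus converges, and
$$\|(1-Jk(z,w))^{-1}\|_{\infty\to\infty}\le\max_fb_f\,/\,|{\rm Im}\,z\,{\rm Im}\,w|^{1/2}.\tag7$$

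Now fix non-real $z,w$ with $|z|,|w|\le K$, and let $\eta=\min(|{\rm Im}\,z|,|{\rm Im}\,w|,1)$. Define
$$\Lambda=2+\sup_\zeta\Big(\max_f|{\rm Im}\,\omega_f(\zeta)|^{-1}+\|(1-Jk(\zeta,\zeta))^{-1}\|_{\infty\to\infty}\Big).$$
The supremum is over $|{\rm Im}\,\zeta|\ge\eta/2$, with ${\rm Re}\,\zeta$ within $\eta$ of ${\rm Re}\,z$ or ${\rm Re}\,w$. By (7) we always have $\Lambda=O(\eta^{-2})$. We shall see that $\Lambda=O(1)$ in the bulk of a homogeneous lattice.

Until the first theorem, $\lesssim$ and $O(\cdot)$ hide a factor $K_1\Lambda^p$, where $p$ is an absolute constant and $K_1$ depends only on $K$. Thus $\omega$, $g^{\pm1}$ and their derivatives are $O(1)$, and the norm in (7) is $O(1/\eta)$. A dot denotes $\partial_z$, and a prime denotes evaluation at $w$.

The calculation rests on an exact factorization of Ihara–Bass type, familiar from belief propagation [12]. Put
$$t=g^{-1}R-1,\qquad\Gamma=(1+t)^{-1}=(\omega-h)g,\qquad W=(1-Jt)^{-1}J.$$
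The matrix $t$ is centred: $\mathbb E\langle t\rangle_{ff}=\mathbb E\langle\dot t\rangle_{ff}=0$. We have
$$1-Jt=[1-\iota\iota^T(1-\Gamma)](1+t),\qquad1-\iota^T(1-\Gamma)\iota=(z-H)g,$$
the second identity by (4). It follows that
$$W=\Gamma\,\iota g^{-1}G\iota^T\,\Gamma-\Gamma,\tag8$$
and that $\det(z-H)$ is a non-random multiple of $\det(\omega-h)\det(1-Jt)$. Taking the logarithmic derivative,
$${\rm tr}\,G={\rm const}+\sum_a\phi_a+\dot L,\qquad\phi_a=\partial_z\log\det(\omega-H_a),\qquad L=\log\det(1-Jt).\tag9$$
Each $\phi_a$ depends only on the spectrum of one block. We must show that $\dot L$ is nearly uncorrelated with the $\phi_a$, and find its covariance.

We first need bounds on fluctuations. Call a matrix *local* if it is a direct sum over blocks of polynomials in $H_a$, the $P_f$, and resolvents of the form $R$. Define its *size* as the maximum over $a$ of the sum of three quantities: its operator norm, and its Lipschitz constants in $H_a$ for the Hilbert–Schmidt and trace norms. All three are taken over $\|H_a\|\le K$. Size is submultiplicative, and $t,\dot t,\Gamma$ have size $O(1)$.

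Below, $A,B,M$ are local of size $O(1)$, and $B$ is carried by a single block. For $e\sim f$, call $\langle A\rangle_{ff}$ and $\langle AWM\rangle_{fe}$ *simple traces*, and call $\langle AWBW'M\rangle_{fe}$ a *double trace*. Set
$$\psi=\begin{cases}N^{-5/8}S\,\eta^{-2}&\text{in case (A)},\\N^{-1}\eta^{-3/2}&\text{in case (B)},\end{cases}\qquad\varepsilon=N\psi^2.\tag{10}$$
Here $S=\max_\alpha\sum_\beta\exp(-c\eta\,{\rm dist}(\alpha,\beta))$, with $c=c(K)$ small. Thus $S\le C$, and $S=O(\eta^{-d})$ on a $d$-dimensional torus.

Suppose that $\psi\le1$, and that $\mathbb EN^{-1}{\rm tr}\,G_{\alpha\alpha}=O(1)$ for all sites at the spectral parameters involved. We claim that simple traces $x$ and double traces $x^{(2)}$ obey
$$\|x-\mathbb Ex\|_4\lesssim\psi,\qquad\|x^{(2)}\|_2\lesssim1/\eta,\qquad\|x^{(2)}-\mathbb Ex^{(2)}\|_2\lesssim\psi/\eta.\tag{11}$$
We also claim that if $x_f,\tilde x_f$ are simple traces at the port $f$, with means $O(\psi)$, then
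$${\rm Var}\Big(N\sum_fx_f\tilde x_f\Big)\lesssim C\varepsilon^2.\tag{12}$$

To prove these, we use the Poincaré inequality ${\rm Var}\,\Phi\lesssim N^{-1}\mathbb E\|\nabla\Phi\|_{HS}^2$. It follows from the Brascamp–Lieb inequality, the spectral gap of $U(N)$, and tensorization [13]. It holds in case (B), and in case (A) conditionally on the spectra of the blocks. Applying it to $|\Phi-\mathbb E\Phi|^2$ gives its $L^4$ version.

By (8), the part of a simple trace that contains $G$ is $N^{-1}{\rm tr}\,FG$, where $F$ is bounded and supported within distance one of the site of $f$. The gradient is $N^{-1}GFG$, plus terms from differentiating local matrices. Those terms contain at most one $G$ and live on the blocks of $f$ and $e$.

Let $\chi_\alpha=N^{-1}|{\rm Im\,tr}\,G_{\alpha\alpha}|$, and let $\chi_f$ be one plus the sum of $\chi_\alpha$ over these nearby sites. The identity $\|GP_\alpha\|_{HS}^2=N\chi_\alpha/|{\rm Im}\,z|$, with $P_\alpha$ the projection on a site, gives
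$$\|\nabla x\|_{HS}^2\lesssim N^{-1}\eta^{-3}\chi_f.$$
Likewise $|x^{(2)}|\lesssim\eta^{-1}(\chi_f\chi_f')^{1/2}$, and the gradient of $x^{(2)}$ costs one more factor $1/\eta$ than that of $x$. For the sum in (12), the gradient is $G\sum_f(\tilde x_fF_f+x_f\tilde F_f)G$ plus local terms. The supports have bounded overlap, so its squared norm is
$$\lesssim N\eta^{-3}\sum_f(|x_f|^2+|\tilde x_f|^2)\chi_f.$$

In case (A) we must also average over the spectra. The eigenvalues of a site, and the squared singular values of a link, form an orthogonal polynomial ensemble on a bounded interval. Its projection kernel $\mathcal K$ has $\iint\mathcal K^2=N$. By the Christoffel–Darboux formula, $\iint(x-y)^2\mathcal K^2\lesssim1$, whatever the potential. The variance of a linear statistic is $\frac12\iint(\varphi(x)-\varphi(y))^2\mathcal K^2$ [14]. In particular
$${\rm Var}\,\phi_a\lesssim1.\tag{13}$$
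In case (B), (13) follows from the Poincaré inequality.

Let $n(s)$ count the eigenvalues, or singular values, below $s$. Hölder's inequality gives
$$\int{\rm Var}\,n(s)\,ds\lesssim\iint|x-y|^{1/2}\mathcal K^2\lesssim N^{3/4}.$$
Since $n(s)$ is distributed as a sum of independent Bernoulli variables [15], $\|n-\mathbb En\|_4\lesssim1+({\rm Var}\,n)^{1/2}$.

Now resample the ordered spectrum of one block $a$, keeping its eigenvectors. The change of $H_a$ has trace norm at most $2\int|n-n^{\rm new}|\,ds$, which is $O(N^{3/8})$ in $L^4$. The Combes–Thomas bound [16] reads $\|G_{\alpha\beta}\|\lesssim\eta^{-1}\exp(-c\eta\,{\rm dist}(\alpha,\beta))$. With the resolvent identity, it bounds the resulting change of a simple trace by
$$\|\Delta_ax_f\|_4\lesssim N^{-5/8}\eta^{-2}\exp(-c\eta\,{\rm dist}(a,f)).$$
The sum of this over $a$, or over $f$, is $O(\psi)$. For a double trace there is one more factor $1/\eta$, and the distance is measured to $f$ or to the block of $B$. The triangle inequality for martingale differences then bounds the spectral contributions to (11).

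In both cases we now have $\|x-\mathbb Ex\|_4\lesssim\psi\max_f\|\chi_f\|_2^{1/2}$. Applied to $x=N^{-1}{\rm tr}\,G_{\alpha\alpha}$, this yields $\max_f\|\chi_f\|_2\lesssim1$, and (11) follows. The Poincaré contribution to (12) is $O(C\psi^2\eta^{-3})$, which is $O(C\varepsilon^2)$. Resampling one spectrum changes the sum in (12) by $O(N\psi^2)$ in $L^2$, so the Efron–Stein inequality completes the proof of (12).

Next we use the invariance of each block under rotations at its sites, in the manner of [17]. Let $Y$ be the matrix unit $(i,j)$ at the port $f$. Let $\delta^f_{ij}$ be the derivation with $\delta h=[Y,h]$. Then $\mathbb E\,\delta\Phi=0$ for every smooth $\Phi$, and
$$\delta A=[Y,A],\qquad\delta W=WY\,tW-Wt\,YW.$$
For $e\sim f$ define
$${\rm div}_{fe}\Phi=N^{-2}\sum_{ij}\delta^f_{ij}\Phi_{fi,ej}.$$
A term $\Phi_1Y\Phi_2$ of $\delta\Phi$ contributes $\langle\Phi_1\rangle_{ff}\langle\Phi_2\rangle_{fe}$ to it. Therefore the expression
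$${\rm div}_{fe}(AWM)=(1-\delta_{fe})\langle AWM\rangle_{fe}-\langle A+AWt\rangle_{ff}\langle WM\rangle_{fe}+\langle AW\rangle_{ff}\langle tWM+M\rangle_{fe}\tag{14}$$
has mean zero. We deduce from it that, if $\psi\le1/(K_1\Lambda^p)$,
$$\mathbb E\langle AWM\rangle_{fe}=J_{fe}\,\mathbb E\langle A\rangle_{ff}\,\mathbb E\langle M\rangle_{ee}+O(\psi^2).\tag{15}$$

Let $m$ be the supremum of the error in (15), over $e\sim f$ and over $A,M$ of size at most one. Suppose that $m\le1$. Then (8) gives $\mathbb EN^{-1}{\rm tr}\,G_{\alpha\alpha}=O(1)$, so (11) applies. Write $\approx$ for equality up to $O(m^2+\psi^2)$, and let $\theta_f=\mathbb E\langle W\rangle_{ff}$. Define also
$$\hat k(z,w)_{fe}=\mathbb EN^{-1}{\rm tr}(t_{fe}t'_{ef})=(g'kg'^{-1})_{fe}.$$
Since $g'$ commutes with $J$, the matrices $1-J\hat k$ and $1-Jk$ are conjugate.

With $e=f$ and $M=1$, (14) gives $\mathbb E\langle AW\rangle_{ff}\approx\mathbb E\langle A\rangle_{ff}\,\theta_f$. By cyclicity of the trace,
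$$\mathbb E\langle AWM\rangle_{ff}\approx\sum_l\mathbb E\langle MP_fA\rangle_{ll}\,\theta_l.\tag{16}$$
For $e\ne f$ we have $\langle M\rangle_{fe}=0$ and $\mathbb E\langle tWM\rangle_{fe}=O(m)$. So (14) gives
$$\mathbb E\langle AWM\rangle_{fe}\approx\mathbb E\langle A+AWt\rangle_{ff}\;\mathbb E\langle WM\rangle_{fe}.\tag{17}$$

Take $A=t$ and $M=1$ in (17). Since $\mathbb E\langle W\rangle_{fe}=1+O(m)$, we get $\mathbb E\langle tW\rangle_{fe}\approx(\hat k(z,z)\theta)_f$. The identity $W=J(1+tW)$ now gives $\theta\approx J\hat k(z,z)\theta$. By the definition of $\Lambda$, $\theta\approx0$.

Hence (16) is $\approx0$, and (17) gives $\mathbb E\langle tWM\rangle_{fe}\approx0$ for all $e\sim f$. Using $W=J(1+tW)$ again, we find $\mathbb E\langle WM\rangle_{fe}\approx J_{fe}\mathbb E\langle M\rangle_{ee}$. Inserting this in (17), we obtain
$$m\lesssim m^2+\psi^2.$$

This inequality holds along the whole vertical ray from $z$ to infinity. Far up the ray $t=O(1/|z|)$, and the growing factor $g^{-1}$ in (8) is compensated by $G$. The function $m$ is continuous along the ray. It tends to zero at infinity, because there $W\to J$, and (15) is exact for $W=J$ by independence and invariance. Continuity therefore forces $m\lesssim\psi^2$, which is (15).

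We turn to the double traces. The same rule gives, for $\Phi=AWBW'M$,
$$\begin{aligned}{\rm div}_{fe}\Phi={}&(1-\delta_{fe})\langle\Phi\rangle_{fe}-\langle A+AWt\rangle_{ff}\langle WBW'M\rangle_{fe}+\langle AW\rangle_{ff}\langle(tW+1)BW'M\rangle_{fe}\\&-\langle AWB+AWBW't'\rangle_{ff}\langle W'M\rangle_{fe}+\langle AWBW'\rangle_{ff}\langle t'W'M+M\rangle_{fe}.\end{aligned}$$
Call a simple trace *small* if its mean is $O(\psi^2)$. By (11), the product of a small trace with a simple or double trace has mean $O(\psi^2/\eta)$. By (15), $\langle AWM\rangle_{fe}$ is small if $e=f$, or if $A$ or $M$ is centred.

Let $T_f=\mathbb E\langle WBW'\rangle_{ff}$. Choosing first $e=f$, $M=1$, and then $e\ne f$, $A=t$, $M=t'$, we obtain
$$\mathbb E\langle AWBW'\rangle_{ff}=\mathbb E\langle A\rangle_{ff}\,T_f+O(\psi^2/\eta),\qquad\mathbb E\langle tWBW't'\rangle_{fe}=O(\psi^2/\eta).\tag{18}$$
By cyclicity, the first formula gives $\mathbb E\langle tWBW't'\rangle_{ff}=(\hat kT)_f+O(\psi^2/\eta)$, where now $\hat k=\hat k(z,w)$.

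Expand $WBW'=J(1+tW)B(1+W't')J$. The terms containing a single $W$ or $W'$ are small. With $\beta_f=\mathbb E\langle B\rangle_{ff}$, we are left with $T=J(\beta+\hat kT)+O(\psi^2/\eta)$. By (7),
$$T=(1-J\hat k)^{-1}J\beta+O(\psi^2/\eta^2).\tag{19}$$

We can now compute the correlation. We have $\dot L=-N\sum_f\langle\dot tW\rangle_{ff}$. Equation (14) with $A=\dot t$, $M=1$ and $e=f$ splits this as $\dot L=Z+q$, where
$$Z=-N\sum_f{\rm div}_{ff}(\dot tW),\qquad q=N\sum_f\Big(\langle\dot tW\rangle_{ff}\langle tW\rangle_{ff}-\langle\dot t+\dot tWt\rangle_{ff}\langle W\rangle_{ff}\Big).$$
Every factor in $q$ is small, so ${\rm Var}\,q\lesssim C\varepsilon^2$ by (12). The term $Z$ is a divergence. It has mean zero and is uncorrelated with every function of the block spectra.

Since $\delta L(w)={\rm tr}\,Y(W't'-t'W')$, integration by parts gives the exact formula
$$\mathbb E\big[Z(z)\,\partial_wL(w)\big]=\partial_w\sum_f\mathbb E\big\langle\dot tWP_f(W't'-t'W')\big\rangle_{ff}.$$
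The second term in the bracket has mean $O(\psi^2/\eta)$, by (18) with $A=\dot t$ and $B=P_ft'$. For the first, move $t'$ to the front by cyclicity, and apply (18) and (19) with $A=t'P_f\dot t$ and $B=P_f$. The sum over $f$ becomes
$${\rm tr}\big[\partial_z\hat k\,(1-J\hat k)^{-1}J\big]+O(C\psi^2\eta^{-2})=-\partial_z\log\det(1-Jk)+O(C\psi^2\eta^{-2}).$$
Cauchy's estimate on a disc of radius $\eta/2$ about $w$ lets us differentiate. As $\psi^2\eta^{-3}\le\varepsilon^2$, we find
$$\mathbb E\big[Z(z)\,\partial_wL(w)\big]=\Xi(z,w)+O(C\varepsilon^2),\qquad\Xi=-\partial_z\partial_w\log\det\big(1-Jk(z,w)\big).\tag{20}$$

Taking $w=\bar z$ and using the bound on $q$ shows that ${\rm Var}\,\dot L\lesssim|\Xi(z,\bar z)|+C\varepsilon^2$. We insert these estimates and (13) into (9), and bound the cross terms by Cauchy–Schwarz. This proves our main result.

> **Theorem 1.** Assume (A) or (B), and let $\varepsilon$ be given by (10). There are an absolute constant $p$ and a constant $K_1(K)$ such that, whenever $K_1\Lambda^p\varepsilon\le N$,
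> $$\mathcal C(z,w)=-\partial_z\partial_w\log\det\big(1-Jk(z,w)\big)+\sum_a{\rm Cov}\big(\phi_a(z),\phi_a(w)\big)+\mathcal E,\tag{21}$$
> $$|\mathcal E|\le K_1\Lambda^p\,C\,\varepsilon\,(1+\varepsilon+\sqrt v\,),\qquad v=C^{-1}\big(|\Xi(z,\bar z)|+|\Xi(w,\bar w)|\big).$$

By (7), $v\lesssim\eta^{-2}$. For fixed $z,w$, the error per site is thus $O(1/N)$ in case (B), on every lattice. In case (A) it is $O(N^{-1/4})$, on a fixed lattice or on a torus of any size. No homogeneity has been assumed.

The second term of (21) involves only one-matrix models. Suppose the one-cut formula [18] applies to the eigenvalues of a site, or to the squared singular values of a link, with support $[c_a-2\gamma_a,\,c_a+2\gamma_a]$. Then
$${\rm Cov}(\phi_a(z),\phi_a(w))\to-\partial_z\partial_w\log\big(1-\xi_a(z)\xi_a(w)\big).$$
Here $|\xi_a|<1$, and $c_a+\gamma_a(\xi_a+1/\xi_a)$ equals $\omega_f$ for a site and $\omega_f\omega_e$ for a link.

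When $1+k$ is invertible, the algebra that led to (8) reduces the first term to a $C\times C$ determinant:
$$\det(1-Jk)=\det(1+k)\;\det\big(1-\iota^Tk(1+k)^{-1}\iota\big).\tag{22}$$

As a check, take Gaussian blocks and let $N\to\infty$. Then $1+k=(1-\sigma_agg')^{-1}$ on the block $a$, where $\sigma_a$ is the part of $\sigma$ that belongs to $a$. The one-block terms cancel the factor $\det(1+k)$, and (21) becomes (3), with site-dependent $g$ if the lattice is inhomogeneous.

For other potentials this cancellation is lost. We now show that no choice of scaling variables can repair it. Write the large $N$ limit on a fixed lattice as
$$\mathcal C=\partial_z\partial_w\sum_{m,n\ge1}c_{mn}z^{-m}w^{-n},\qquad c_{mn}=\frac1{mn}\lim{\rm Cov}({\rm tr}H^m,{\rm tr}H^n).$$
In (3), this double series has the form $\Phi(\xi(z)\xi(w))$, with $\xi=1/z+b_2/z^2+b_3/z^3+\cdots$. For a model symmetric under $H\to-H$, with $c_{11}c_{22}\ne0$, such a form forces $b_2=0$ and
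$$c_{24}/c_{22}=2b_3=2c_{13}/c_{11}.\tag{23}$$

Take an $r$-regular graph, with Gaussian links of variance $\sigma/N$ and site potential $x^2/2+\gamma x^4/4$, where $\gamma>0$. We may drop the cutoff. The spectrum of a site matrix $A$ fills $[-2\sqrt u,2\sqrt u]$, where $u+3\gamma u^2=1$. Its second moment is $m_2=u(4-u)/3$ [19]. By [18], the limiting covariances of $({\rm tr}A^m,{\rm tr}A^n)$ for $(m,n)=(1,1),(1,3),(2,2),(2,4)$ are $u,\ 3u^2,\ 2u^2,\ 8u^3$. For a link, ${\rm tr}XX^\dagger$ has variance $\sigma^2$, and its covariance with ${\rm tr}(XX^\dagger)^2$ is $4\sigma^3$.

Both ${\rm tr}H$ and ${\rm tr}H^2$ are functions of the block spectra, so we may average ${\rm tr}H^3$ and ${\rm tr}H^4$ over the rotations. The terms that contribute in the limit are
$${\rm tr}H^3:\quad\sum_{\rm sites}\big({\rm tr}A^3+3r\sigma\,{\rm tr}A\big),$$
$${\rm tr}H^4:\quad\sum_{\rm sites}\big({\rm tr}A^4+4r\sigma\,{\rm tr}A^2\big)+\sum_{\rm links}\Big(2\,{\rm tr}(XX^\dagger)^2+8\big(m_2+(r-1)\sigma\big){\rm tr}XX^\dagger\Big).$$
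Therefore
$$\frac{c_{13}}{c_{11}}=u+r\sigma,\qquad c_{22}=\frac C2(u^2+r\sigma^2),\qquad c_{24}=C\big[u^2(u+r\sigma)+r\sigma^2(m_2+r\sigma)\big].$$
Comparison with (23) gives the following.

> **Theorem 2.** For these quartic models, with any $r\ge1$ and any $\gamma,\sigma>0$,
> $$\frac{c_{24}}{c_{22}}-2\frac{c_{13}}{c_{11}}=\frac{2r\sigma^2\,u(1-u)}{3(u^2+r\sigma^2)}>0.$$
> Hence no change of variable analytic at infinity brings the correlation to the homogeneous Gaussian form (3).

The case $r=1$ is the two-site model (1). The reason for the failure is simple. A site fluctuates according to the endpoints of its spectrum, but acts on its links through its density.

Universality does hold at small energy differences. Take an $r$-regular graph with $r\ge2$ fixed, identically distributed sites, and identically distributed links. Suppose their mean spectral measures converge to $\mu_0$ and $\mu_1$. Suppose also that $\mu_0$ has at least three points in its support, and that $\mu_1\ne\delta_0$. All this is automatic for fixed potentials in (2).

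By uniqueness, $\omega$ takes one value $\omega_0$ on the ports of sites and one value $\omega_1$ on the ports of links. In the limit, (4) reads
$$g=\int\frac{d\mu_0(x)}{\omega_0-x}=\int\frac{d\mu_1(s)}{\omega_1-s},\qquad\omega_0+r\omega_1=z+r/g.\tag{24}$$
Call $E$ a *bulk energy* if $g(E+i0)$ exists, is finite, and has $\rho=-\pi^{-1}{\rm Im}\,g>0$. Almost every energy in the absolutely continuous spectrum qualifies. From here on, constants may depend on $E,K,r,\mu_0,\mu_1$, but not on the graph.

We first show that $\Lambda=O(1)$ near a bulk energy. As $z$ descends to $E$, the quantity $|{\rm Im}\,\Sigma_0|+r|{\rm Im}\,\Sigma_1|={\rm Im}(1/g-z)$ stays bounded below. Since $r\ge2$, (4) shows that ${\rm Im}\,\omega_1$ does too. So $\Sigma_1$ is bounded, and $\omega_1=1/g+\Sigma_1$ stays in a compact subset of the upper half plane. There $|{\rm Im}\,\Sigma_1|$ is bounded below, because $\mu_1\ne\delta_0$. The same argument then confines $\omega_0$.

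At a limit point we have $y=Jk(z,\bar z)y$, and $|k(z,z)|\le k(z,\bar z)$ entrywise. The inequality is strict for the site entry. Indeed, the values $(\omega_0-x)^{-1}$ lie on a circle, and three of them cannot be collinear. Every port of a link is joined by $J$ to the port of a site, and conversely. Hence
$$(J|k(z,z)|)^2y\le(1-c)\,y.\tag{25}$$

The Jacobian of (4) is thus invertible. By the implicit function theorem, $\omega$ continues analytically to a fixed disc about $E$, both in the limit and for all large $N$. The bound (25) persists for $k(z,w)$ when $z$ and $w$ are near $E$ in the same half plane. This proves that $\Lambda=O(1)$, and that $\Xi=O(C)$ for such $z,w$.

Now take ${\rm Im}\,z>0>{\rm Im}\,w$. Let $k_0$ be the site entry of $k$. Let $k_\pm=k_d\pm k_o$, where $k_d$ and $k_o$ are the diagonal and off-diagonal entries for a link. At $z=w=E$ we have $k_0,k_o>0$ and $k_d\ge0$. Also (6) gives $(r-1)k_+<1$ there, so $1+k_->0$.

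The resolvent identity gives
$$1+k_0=-\frac{g-g'}{gg'(\omega_0-\omega_0')},\qquad1+k_+=-\frac{g-g'}{gg'(\omega_1-\omega_1')}.$$
Together with (24), this yields
$$1-\frac{k_0}{1+k_0}-\frac{rk_+}{1+k_+}=-\frac{gg'(z-w)}{g-g'}.$$
Let $\lambda_1,\dots,\lambda_C$ be the eigenvalues of the graph Laplacian. Then (22) becomes
$$\det(1-Jk)=e^{C\varphi(z,w)}\prod_j\big(z-w+i\mathcal D\lambda_j\big),\qquad\mathcal D=\frac{i(g-g')\,k_o}{gg'(1+k_+)(1+k_-)}.\tag{26}$$
The functions $\varphi$ and $\mathcal D$ are analytic and bounded near $(E,E)$. The value $D_N=\mathcal D(E,E)$ is positive, and it converges to
$$D=\pi\rho\Big(\frac1{I_-}-\frac1{I_+}\Big),\qquad I_\pm=\int\frac{|\omega_1|^2\pm s^2}{|\omega_1^2-s^2|^2}\,d\mu_1(s),\qquad\omega_1=\omega_1(E+i0).\tag{27}$$
For Gaussian links this is the golden-rule value $2\pi\rho\sigma$.

Let $|z-E|$ and $|w-E|$ be $O(\eta)$, with $\eta$ small. Each factor in (26) then has modulus at least $c(\eta+\lambda_j)$. Applying $-\partial_z\partial_w\log$ to it gives
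$$(D_N\lambda_j-i(z-w))^{-2}+O\big((\eta+\lambda_j)^{-1}\big).$$
Put
$$\mathcal V=C^{-1}\sum_j(\eta+\lambda_j)^{-2}.$$
By Cauchy–Schwarz, the errors sum to $O(C\sqrt{\mathcal V})$. Moreover $v=O(\mathcal V)$, and the one-block terms of (21) total $O(C)$. Theorem 1 now gives our last result.

> **Theorem 3.** Assume (A) or (B) on such an $r$-regular graph, of any size. Let $E$ be a bulk energy, and let ${\rm Im}\,z>0>{\rm Im}\,w$ with $|z-E|,|w-E|=O(\eta)$. For large $N$, and for small $\eta$ and $\varepsilon/N$,
> $$\mathcal C(z,w)=\sum_{j=1}^C\frac1{\big(D_N\lambda_j-i(z-w)\big)^2}+O\big(C(1+\varepsilon)\sqrt{\mathcal V}+C\varepsilon^2\big).\tag{28}$$
> The covariance $\mathcal C(z,\bar w)$ is bounded by the same error term.

The leading term is on the scale $C\mathcal V$. So whenever $\mathcal V\gg1+\varepsilon^2$, the potentials enter the correlation only through the number $D$.

On a fixed connected lattice the zero mode dominates, and (28) reduces to the one-matrix law $-(z-w)^{-2}$. This holds for $N^{-1/2}\ll\eta\ll1$ in case (B), and for $N^{-1/16}\le\eta\ll1$ in case (A).

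On a $d$-dimensional torus of any size, counting modes gives $\mathcal V\ge c\,\eta^{d/2-2}$ for $d\le3$, and $\mathcal V\ge c\log(1/\eta)$ for $d=4$. The error in (28) is therefore negligible in the following ranges:

- in case (B), for $N^{-4/(8+d)}\ll\eta\ll1$ if $d\le3$, and for $N^{-1/3}\le\eta\ll1$ if $d=4$;
- in case (A), for $N^{-1/(16+8d)}\le\eta\ll1$ and $d\le4$.

If $d\le3$ and the side of the torus is much larger than $\eta^{-1/2}$, the sum becomes an integral:
$$\frac{\mathcal C(z,w)}C\sim\frac{\Gamma(2-d/2)}{(4\pi D)^{d/2}}\,\big(-i(z-w)\big)^{d/2-2}.\tag{29}$$
Here $\Gamma$ is Euler's function. This is the Altshuler–Shklovskii law, now for arbitrary trace class blocks. In case (B) the exponents $4/9$, $2/5$ and $4/11$ exceed the exponent $1/3$ obtained in [5] for independent entries. That work, on the other hand, allows more general test functions and finds subleading terms.

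We end with a conjecture. For a sum of two rotated matrices, the analogue of (28) is known down to $\eta=N^{-1+c}$ [9]. Our argument stops short of that scale, because the Poincaré inequality overestimates the fluctuation of a simple trace. We expect (28) to hold in the same range for every potential, but we have not proved it.
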